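\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\moy}[1]{\langle #1\rangle}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\sn}{\mathsf n}
\newcommand{\dm}{d\mathsf m}

\begin{document}

\begin{center}
\textbf{\Large On the elementary blocks of the open XXZ chain with a gauge invariant boundary: thermodynamic limit in the critical regime}
\end{center}
\begin{center}
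Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the ground state of the open XXZ chain with the gauge invariant boundary field at site 1 and a non-longitudinal field at site $N$, for $|\Delta|<1$. Niccoli and Terras computed its elementary blocks in finite volume, and conjectured that those of non-zero charge vanish as $N\to\infty$ in this whole regime. We prove the conjecture for $0<\Delta<1$ and disprove it for every $-1<\Delta\le0$. More precisely, we show that the blocks of charge $j\ge1$ all vanish in the limit if and only if $\Delta>-\cos\frac{\pi}{j+1}$, and we find their optimal rate of decay. For every $j$ we obtain the leading asymptotics of $\moy{\sigma_1^-\cdots\sigma_j^-}$, with an amplitude given by a product of Gamma functions. No assumption is made on the distribution of the Bethe roots.
\end{abstract}

\section{Introduction}

The open XXZ chain is integrable for arbitrary boundary fields \cite{Skl}. Its correlation functions were first computed for longitudinal fields \cite{JKKKM,KKMNST}. For unparallel fields related by a constraint, Separation of Variables gives a part of their elementary building blocks \cite{NT22}. For generic fields, the boundary one-point functions of the finite chain were recently written as ratios of determinants \cite{BBR}.

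In \cite{NT}, Niccoli and Terras consider the gauge invariant field $\sinh\eta\,\sigma_1^z$ at site 1, where $\Delta=\cosh\eta$, and an arbitrary field at site $N$. They express all the elementary blocks of the finite chain as multiple sums over Bethe roots. Each block carries an integer charge $\tilde m$. It is zero if $\tilde m<0$, and its thermodynamic limit is written as a multiple integral if $\tilde m=0$. For $\tilde m>0$, they show that the limit vanishes when $\Delta>1$. They give a partial argument for $0<\Delta<1$, and conjecture the same result for all $|\Delta|<1$ \cite[Sections 4.2.2 and 4.3]{NT}.

The difficulty is that the summands grow exponentially with the roots, while the largest roots go to infinity with $N$. Results on the condensation of the roots, such as \cite{Koz}, are therefore not sufficient. The closest exact asymptotic result that we know is for the quantum group invariant chain at $\Delta=\frac12$. There, a percolation probability analogous to the simplest charged block has a product formula and decays as $N^{-1/3}$ \cite{IP}, see also \cite{Zhou}.

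In this paper we settle the conjecture. We work in the usual setting for the ground state: the longitudinal chain isospectral to the model has real fields, and its lowest level is simple. With $\Delta=-\cos\pi g$ and $0<g<1$, we prove in Theorem~\ref{th-main} that
\[
 |\moy{\sigma_1^-\cdots\sigma_j^-}|\sim \mathrm{const}\cdot N^{-\theta_j},\qquad \theta_j=j(j+1)g-j,
\]
with an explicit non-zero constant, and that all blocks of charge $j$ are $O(N^{-\theta_j})$ whenever $\theta_j\ge0$. The conjecture is thus true for $\Delta>0$ and false for $\Delta\le0$. For $\Delta\ge0$ the fields may be arbitrarily large, so that boundary roots are allowed. For $\Delta<0$ we impose the bound \eqref{hyp} on them.

The exponent $\theta_j$ is the boundary $2j$-leg exponent, which conformal field theory associates with quantum group spin $j$ \cite{DS,PS}. Determinants similar to ours describe shifted primary fields in \cite{JMS}. Our proof uses non-linear integral equations of the type introduced in \cite{KBP,DdV}, the continuity argument of \cite{YY}, and a monotonicity property exploited in \cite{Avila}. The amplitudes are obtained by perturbing the oscillator of the ODE/IM correspondence \cite{DT,BLZ} in a way which makes the limiting determinant triangular.

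Section~\ref{sec-model} recalls the finite-size results and locates the sector of the ground state. Section~\ref{sec-roots} describes its Bethe roots for large $N$. Section~\ref{sec-det} studies the determinants entering the blocks, and Section~\ref{sec-blocks} contains the main theorem.

\section{The open XXZ chain with a gauge invariant boundary}\label{sec-model}

Throughout, $\eta=-i\zeta$ with $0<\zeta<\pi$, and
\[
 \Delta=\cos\zeta,\qquad g=1-\frac\zeta\pi,\qquad \nu=\frac\pi\zeta,\qquad s_l=\frac{2l}\nu=2l(1-g),\qquad \theta_j=\sum_{l=1}^j(2lg-1).
\]

\subsection{Spectrum and ground state}

Let $H_0=\sum_{n<N}(\sigma_n^x\sigma_{n+1}^x+\sigma_n^y\sigma_{n+1}^y+\Delta\sigma_n^z\sigma_{n+1}^z)$. We write the boundary parameters of \cite{NT} as $\varphi_-=-i\varsigma_1$, $\psi_-+\frac{i\pi}2=-i\varsigma_2$ and $\tau_-=\tau$. The Hamiltonian and its longitudinal counterpart are
\begin{align*}
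 H&=H_0-i\sin\zeta\,\sigma_1^z+\frac{\sin\zeta}{\sin\varsigma_1\sin\varsigma_2}\big(i\cos\varsigma_1\cos\varsigma_2\,\sigma_N^z-e^{\tau}\sigma_N^+-e^{-\tau}\sigma_N^-\big),\\
 H^D&=H_0+b_1\sigma_1^z+b_2\sigma_N^z,\qquad b_i=\sin\zeta\,\cot\varsigma_i .
\end{align*}
They derive from transfer matrices $\mathcal T(\lambda)$ and $\mathcal T^D(\lambda)$ with inhomogeneities $\xi_1,\dots,\xi_N$. In both cases one applies the same affine map to the derivative at $\lambda=\eta/2$ and sets $\xi_n=0$. The operators so obtained are holomorphic in all parameters, also at $\Delta=0$.

By \cite[Theorem 3.1]{NT}, see also \cite{NRG}, $\mathcal T$ and $\mathcal T^D$ have the same simple spectrum for generic parameters. It consists of the entire functions $\mathsf t$ such that
\begin{gather}
 \mathsf t(\lambda)Q(\lambda)=\mathbf A(\lambda)Q(\lambda-\eta)+\mathbf A(-\lambda)Q(\lambda+\eta),\qquad Q(\lambda)=\prod_{a=1}^M(\sinh^2\lambda-\sinh^2\lambda_a),\label{TQ}\\
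 \mathbf A(\lambda)=\frac{\sinh(2\lambda+\eta)}{\sinh2\lambda}\prod_{k=1,2}\frac{\sinh(\lambda-\frac\eta2-i\varsigma_k)}{\sinh(-i\varsigma_k)}\prod_{n=1}^N\prod_\pm\sinh(\lambda+\tfrac\eta2\pm\xi_n),\notag
\end{gather}
where $M\le N$ and $Q$ does not vanish at both points $\xi_n\pm\eta/2$. The behaviour at $\lambda\to\infty$ shows that $M$ is the number of down spins in the eigenvector of $\mathcal T^D$. By continuity, $H$ and $H^D$ always have the same characteristic polynomial.

We take $\varsigma_i\in(0,\pi)$, so that $b_1,b_2$ are arbitrary real numbers. Let $\mathcal E_M$ be the lowest eigenvalue of $H^D$ with $M$ down spins, and let
\[
 p_M=g(N-2M)+1-\frac{\varsigma_1+\varsigma_2}\pi .
\]

\begin{lemma}\label{lem-sector}
For $1\le M\le N$, the difference $\mathcal E_{M-1}-\mathcal E_M$ has the sign of $v=p_M+g$.
\end{lemma}

\begin{proof}
Conjugation by $\prod_n\sigma^z_{2n}$ makes the hopping terms negative. By the Perron--Frobenius theorem, $\mathcal E_M$ is simple in its sector, with a positive eigenvector $|M\rangle$. Put $\alpha_k=\varsigma_1-\pi g\sum_{n<k}\sigma_n^z$ and $X=\sum_k\sin\alpha_k\,\sigma_k^-$. A two-site computation shows that the commutator of the bond $(k,k+1)$ with $X$ is $2\sin\zeta\,(\cos\alpha_k\,\sigma_k^--\cos\alpha_{k+1}\,\sigma_{k+1}^-)$. Summing over $k$ and adding the boundary terms gives
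\begin{equation}\label{gap}
 (\mathcal E_{M-1}-\mathcal E_M)\,\langle M|X|M-1\rangle=\frac{2\sin\zeta}{\sin\varsigma_2}\,\sin(\pi v)\,\langle M|\sigma_N^-|M-1\rangle .
\end{equation}
The last matrix element is positive, so the difference does not vanish for $v\notin\mathbb Z$.

For such $v$ we find its sign by induction on $N$. By continuity and spin reversal we may assume $\varsigma_1+\varsigma_2<\pi$. Let $\varsigma_1\to0$ with this sum fixed. Then $v$ is constant and $b_1\to+\infty$, so the first spin is frozen down. If $M=1$, the difference tends to $+\infty$, and $v>0$. Otherwise it tends to the same difference for the data $(N-1,M-1)$ with $\varsigma_1=\pi g$, for which $v$ has the same value. This proves the claim for $v\notin\mathbb Z$, and for $v=0$ by continuity.

A zero of the difference at an integer $v\ne0$ would now be at least double in $\varsigma_2$. This contradicts \eqref{gap}.
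\end{proof}

For large $N$, the ground state therefore lies in the sector where $|p_M|\le g$, and it is simple exactly when $|p_M|<g$. From now on $M$ denotes this sector, $p=p_M$, and we assume $|p|<g$. We let $N\to\infty$ with fixed parity, so that $N-2M$ and $p$ are constant. The substitution $\varsigma_i\to\pi-\varsigma_i$ preserves $H$ and reverses $p$, so we may take $0\le p<g$. We write $\moy{O}$ for the matrix element of $O$ between the left and right ground states of $H$, divided by their scalar product.

We shall also assume that
\begin{equation}\label{hyp}
 |b_1|,\,|b_2|<\frac{1-\Delta^2}{|\Delta|}\qquad\text{if }\Delta<0 .
\end{equation}
In terms of $\gamma_i=\varsigma_i-\zeta/2$, our conditions on the fields read, for all $\Delta$,
\begin{equation}\label{hyp2}
 -\varrho<\frac{\gamma_i}{\pi g}<1+\varrho,\qquad \varrho=\frac12\min\Big(1,\frac{1-g}g\Big).
\end{equation}

\subsection{Elementary blocks in finite volume}

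An operator on the first $m$ sites has \emph{charge} $j$ if it lowers $\frac12\sum_n\sigma_n^z$ by $j$. The blocks of \cite{NT} are the mean values of operators $\mathbf E^{\epsilon',\epsilon}$, with $\epsilon,\epsilon'\in\{1,2\}^m$. Each of these is a non-zero multiple of the product of elementary matrices $\prod_nE_n^{\epsilon'_n,\epsilon_n}$, of charge $\tilde m=\sum_n(\epsilon'_n-\epsilon_n)$, plus terms of higher charge. The coefficients are holomorphic in the parameters and depend on $N$ only through $N-2M$. Hence the $\mathbf E^{\epsilon',\epsilon}$ with $\tilde m\ge j$ span the same space as the operators of charge at least $j$. For $\tilde m=m=j$ one gets a multiple of
\[
 \Sigma_j=\sigma_1^-\cdots\sigma_j^- .
\]

We use the variables $x=\nu\lambda$ and $u_n=\nu\xi_n$, and we set $x_{\pm a}=\pm\nu\lambda_a$, $x_0=0$. For $0<\Re\gamma<\pi$, define the odd function $\vartheta_\gamma$ and the kernels $K_\gamma$ by
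\begin{equation}\label{theta}
 e^{2\pi i\vartheta_\gamma(x)}=\frac{\sinh(i\gamma-x/\nu)}{\sinh(i\gamma+x/\nu)},\qquad K_\gamma=\vartheta_\gamma',\qquad K=K_\zeta .
\end{equation}
The Bethe equations are $\fa(x_a)=1$, where
\begin{equation}\label{count}
 \fa=-\frac{\mathbf A(\lambda)Q(\lambda-\eta)}{\mathbf A(-\lambda)Q(\lambda+\eta)}=e^{2\pi iz},\qquad z(x)=z_b(x)-\sum_{a=-M}^M\vartheta_\zeta(x-x_a),\qquad z_b=\sum_{\gamma\in\mathcal A}\vartheta_\gamma .
\end{equation}
The list $\mathcal A$ consists of $\gamma_1$, $\gamma_2$, $\zeta$, $\frac\zeta2$, $\frac{\pi+\zeta}2$ and the $2N$ numbers $\frac\zeta2\pm i\xi_n$. Since $\vartheta_\gamma(+\infty)=\frac12-\frac\gamma\pi$, we have $z_b(+\infty)=p+g(2M+1)$.

Let $\Phi(x,u)$, odd in $x$, and $\cS_l(u)$ be defined by
\begin{gather}
 \Phi(x,u)+\sum_{a=-M}^MK(x-x_a)\frac{\Phi(x_a,u)}{z'(x_a)}=K_{\zeta/2}(x-u)-K_{\zeta/2}(x+u),\label{Phi}\\
 \cS_l(u)=\sinh(s_lu)-2\cos(l\zeta)\sum_{a=1}^M\sinh(s_lx_a)\frac{\Phi(x_a,u)}{z'(x_a)} .\label{S}
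\end{gather}
The ratios $\Phi(x_a,u_k)/z'(x_a)$ are the entries of the matrix $\mathcal N^{-1}\mathcal M^{(1,2)}$ of \cite{NT}. Row operations turn the ``extra lines'' of that paper into $4^{1-l}\cS_l(u_k)$. Its finite-size result then takes the following form, in which overall signs are not recorded.

\begin{theorem}[{\cite[Theorem 4.2]{NT}}]\label{th-NT}
Let the parameters be generic and $j=\tilde m\ge0$. Let $i_1<\dots<i_{q_0}$ be the sites with $\epsilon_i=2$, and $i_{q_0+1}>\dots>i_{m-j}$ the sites with $\epsilon'_i=1$. Then $\moy{\mathbf E^{\epsilon',\epsilon}}$ is a linear combination of the expressions
\begin{equation}\label{sum}
 \frac1{\Pi_j\,V}\sum\frac{\prod_{q=1}^{m-j}f_q(\mu_q)}{\prod_{q<q'}\sinh(\mu_q-\mu_{q'}-\eta)\sinh(\mu_q+\mu_{q'}+\eta)}\ {\det}_d\,\Omega,\qquad j\le d\le m,
\end{equation}
with holomorphic coefficients which are locally bounded uniformly in $N$. Here
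\begin{gather*}
 \Pi_j=\prod_{l=1}^j\sin\pi(lg-p),\qquad V=\prod_{k<k'\le m}\sinh(\xi_{k'}-\xi_k)\prod_{k\le k'\le m}\sinh(\xi_k+\xi_{k'}),\\
 f_q(\mu)=e^\mu\prod_{k=1}^m\sinh(\mu+\xi_k+\tfrac\eta2)\prod_{k=1}^{i_q-1}\sinh(\mu-\xi_k+\tfrac\eta2)\prod_{k=i_q+1}^m\sinh(\mu-\xi_k+\tfrac\eta2\mp\eta),
\end{gather*}
with the upper sign for $q\le q_0$. There is one expression for each way of freezing $m-d$ of the variables $\mu_q$ with $q>q_0$ at distinct points $\xi_k-\eta/2$, $i_q\le k\le m$. The other $d-j$ variables are summed over the roots $\pm\lambda_a$. The columns of $\Omega$ are labelled by the $d$ unused indices $k$. Its rows are $\cS_l(u_k)$ for $l\le j$, and $\Phi(\nu\mu_q,u_k)/z'(\nu\mu_q)$ for the summed variables. In particular,
\begin{equation}\label{top}
 \moy{\Sigma_j}=\pm\frac{e^{j\tau-\xi_1-\dots-\xi_j}}{2^j\,\Pi_j}\ \frac{\det_{l,k\le j}[\cS_l(u_k)]}{\det_{l,k\le j}[\sinh2l\xi_k]} .
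\end{equation}
\end{theorem}

\section{The ground state of the large chain}\label{sec-roots}

We write $\hat f(s)=\int_{\mathbb R}f(x)e^{-sx}dx$, continued meromorphically. Thus $\hat K_\gamma(s)=\sin((\frac\pi2-\gamma)\nu s)/\sin(\frac\pi2\nu s)$. Define the kernel $G$ by
\begin{equation}\label{G}
 1-\hat G=\frac1{1+\hat K}=\frac{\sin\frac{\pi\nu s}2}{2\cos\frac{\pi s}2\,\sin\frac{\pi(\nu-1)s}2},\qquad\text{so that}\qquad \hat G=\frac{\sin\frac{\pi(\nu-2)s}2}{2\cos\frac{\pi s}2\,\sin\frac{\pi(\nu-1)s}2}.
\end{equation}
Then $1-\hat G(0)=1/2g$, and $(1-G)*K_{\zeta/2}=r$ with $r(x)=1/(2\pi\cosh x)$. The kernels $K$ and $G$ are holomorphic and decay exponentially in the strip $|\Im x|<2\delta_0$, where $\delta_0=\frac\pi2\min(1,\nu-1)$. We shall use two further properties:
\begin{itemize}
\item If $g<\frac12$, then $K<0$ on $\mathbb R$ and $K*e^x=-e^x$.
\item If $g\ge\frac12$, then $K$ is positive definite, and $G$ is the convolution of $r$ with a non-negative function of mass $2\hat G(0)<1$. Both kernels vanish at $g=\frac12$.
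\end{itemize}

\subsection{The equation for the largest roots}

Let $Z_0(t)=e^t-p/2g$. We call a real function $Z$ an \emph{edge solution} if $\sn=\max(0,\lfloor Z+\frac12\rfloor)$ is almost everywhere equal to a non-decreasing function, $w=Z-\sn$ is bounded, and
\begin{equation}\label{edge}
 Z=Z_0+G*w .
\end{equation}
We denote by $t_1<t_2<\dots$ the jumps of $\sn$, so that $Z(t_k)=k-\frac12$.

\begin{lemma}\label{lem-apriori}
Let $0\le p<g<1$. An edge solution satisfies $|w|\le1$. There is $t_*<t_1$ such that $|Z(t_*)|<\frac12$, $\sup_{t\le t_*}Z<\frac12$, and $Z'>0$ on $[t_*,\infty)$.
\end{lemma}

\begin{proof}
If $g<\frac12$, convolving \eqref{edge} with $1+K$ gives
\begin{equation}\label{mono}
 Z=-p+|K|*\sn .
\end{equation}
Hence $Z'>0$ and $Z>-\frac12$ everywhere.

If $g\ge\frac12$, then $w\le\frac12$ implies $Z\le e^t+\hat G(0)/2$. Let $w_0=-\inf w$. If $w_0>\frac12$, then
\[
 -w_0=\inf Z\ge-p\,(1-\hat G(0))-w_0\,\hat G(0),
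\]
so $w_0\le p<1$. Thus $-1\le w\le\frac12$. As $\|G'\|_1\le\|r'\|_1=1/\pi$, we get $|Z'-e^t|\le3/4\pi<\frac14$. So $Z'>0$ where $e^t\ge\frac14$, and $Z\le\frac14+\hat G(0)/2<\frac12$ elsewhere.
\end{proof}

Fix $0<\delta<\delta_0$. Let $\Upsilon_+$ be a path from $t_*$ to $+\infty+i\delta$ in the region $\Re t\ge t_*$, $0<\Im t\le\delta$, which is eventually horizontal. We choose it so that $\Im Z>0$ on it and between it and the real axis. This is possible by the lemma and because $Z-Z_0$ is bounded in the strip. Let $\Upsilon_-$ be the conjugate path, $\Upsilon_0=(-\infty,t_*]$, and $\Upsilon$ the union of the three. Put
\[
 W(Z)=Z\ \text{ on }\Upsilon_0,\qquad W(Z)=\pm\frac1{2\pi i}\log(1+e^{\pm2\pi iZ})\ \text{ on }\Upsilon_\pm,\qquad \dm=W'(Z(t))\,dt .
\]
The boundary values of the two logarithmic terms add up to $w$ on $[t_*,\infty)$. Therefore \eqref{edge} becomes
\begin{equation}\label{edgeC}
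 Z(t)=Z_0(t)+\int_\Upsilon G(t-t')\,W(Z(t'))\,dt' .
\end{equation}
Both $W(Z)$ and $W'(Z)$ decay doubly exponentially along $\Upsilon_\pm$. By the residue theorem, for $f$ holomorphic in the strip and whenever the terms converge,
\begin{equation}\label{quad}
 \sum_k\frac{f(t_k)}{Z'(t_k)}=\int_{\mathbb R}f\,dt-\int_\Upsilon f\,\dm .
\end{equation}
The linearisation of \eqref{edgeC} involves the operator $\cG\phi=\int_\Upsilon G(\cdot-t')\phi(t')\,\dm(t')$.

\begin{proposition}\label{prop-edge}
For $0\le p<g<1$ there is a unique edge solution, and $1-\cG$ is invertible on $L^\infty(\Upsilon)$. Locally in $(g,p)$, this solution of \eqref{edgeC} extends to complex parameters, with $Z-Z_0\in L^\infty(\Upsilon)$ depending holomorphically on them.
\end{proposition}

\begin{proof}
\emph{Uniqueness.} By \eqref{edgeC}, $Z-Z_0$ decays exponentially at $+\infty$. Two solutions thus satisfy $\sum_k|t_k-\tilde t_k|<\infty$.

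Let $g\ge\frac12$. We have $Z-\tilde Z=-K*(\sn-\tilde\sn)$ and $(Z-\tilde Z)(\sn-\tilde\sn)\ge0$. Integrating and using that $K$ is positive definite, we find $K*(\sn-\tilde\sn)=0$, hence $Z=\tilde Z$.

Let $g<\frac12$. If the solutions differ, we may assume that $t_k-\tilde t_k$ attains a positive maximum at some $k$. Then $t_k-t_l\ge\tilde t_k-\tilde t_l$ for all $l$, strictly for large $l$. By \eqref{mono}, $Z(t_k)>\tilde Z(\tilde t_k)$, which is absurd.

\emph{Invertibility.} The contribution of $\Upsilon_\pm$ to $\cG$ is compact. Without it, $1-\cG$ is block triangular. Its diagonal blocks are the identity and a Wiener--Hopf operator on $\Upsilon_0$ with positive symbol $1-\hat G$, which is invertible \cite{Krein}. It is therefore enough to prove injectivity.

Let $\phi=\cG\phi$. Then $\phi$ is holomorphic in the strip and decays exponentially at $+\infty$, so $c_k=\phi(t_k)/Z'(t_k)$ is summable. Convolving with $1+K$ and using \eqref{quad}, we obtain $\phi=-\sum_lK(\cdot-t_l)c_l$. In particular,
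\[
 Z'(t_k)\,c_k+\sum_lK(t_k-t_l)\,c_l=0 .
\]
For $g\ge\frac12$, positivity gives $c=0$. For $g<\frac12$, \eqref{mono} gives $Z'(t_k)=\sum_l|K(t_k-t_l)|$. Each $c_k$ is then a weighted average of all the $c_l$, and $c=0$ by the maximum principle.

\emph{Existence and analyticity.} At $g=\frac12$, $Z_0$ is a solution. Near any parameters admitting a solution, the implicit function theorem gives a holomorphic family of solutions of \eqref{edgeC}. For real parameters these are real and keep the properties used to choose $t_*$ and $\Upsilon$, so they are edge solutions. The set of parameters admitting a solution is thus open.

It is also closed. Indeed, since $|w|\le1$, the functions $Z-Z_0$ form a normal family in a strip. Along a convergent sequence, $\sn$ converges almost everywhere, so \eqref{edge} passes to the limit.
\end{proof}

\subsection{The finite chain}

By \eqref{hyp2} we can choose $\delta$ with $-\nu\gamma_i<\delta<\delta_0$. Put
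\[
 L=\log(2N/\pi),\qquad L_*=L-t_* .
\]
Map the part $\Re t\le L$ of $\Upsilon$ by $x=L-t$, and add the image of the result under $x\to-x$. We obtain two paths $\cC_\pm$ from $-L_*$ to $L_*$, above and below the real axis, and the two real half-lines $|x|\ge L_*$. Their union $\cC$ is oriented from left to right.

We now let the parameters be complex. Let $\cU_N$ be the $\ell^1$-ball of small radius $\epsilon_0$ in the variables $(\varsigma_1,\varsigma_2,\xi_1,\dots,\xi_N)$, centred at the given fields and $\xi=0$. The radius does not depend on $N$, and all estimates below are uniform on $\cU_N$.

\begin{proposition}\label{prop-lattice}
For large $N$ there is a solution $Q$ of \eqref{TQ} of degree $M$, holomorphic on $\cU_N$, with the following properties.
\begin{enumerate}
\item[(a)] For generic parameters, the $x_a$ are the zeros of $1-\fa$ between $\cC_-$ and $\cC_+$, and they are simple.
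\item[(b)] $M+\frac12-z(L-t)\to Z(t)$, uniformly for $t\in\Upsilon$ with $\Re t$ bounded above. On $\cC_\pm$,
\[
 \Big|\frac{\fa^{\pm1}}{1-\fa^{\pm1}}\Big|\le C\exp\big(-c\,e^{L-|\Re x|}\big),\qquad c>0 .
\]
\item[(c)] At the centre of $\cU_N$, $Q$ describes the ground state.
\end{enumerate}
\end{proposition}

\begin{proof}
The terms $\vartheta_{\gamma_i}$ are continued analytically in $\gamma_i$. In an integral against $d\vartheta_\gamma$, this means that the logarithmic derivative of the numerator in \eqref{theta} is integrated along $\cC_-$, and that of the denominator along $\cC_+$. Since $2\delta<2\delta_0$, the function $G*z_b$ is then odd and holomorphic for $|\Im x|\le\delta$.

\emph{The integral equation.} We look for an odd solution of
\begin{equation}\label{NLIE}
 z=z_0+\int_\cC G(\cdot-x')\,w(x')\,dx',\qquad z_0=z_b-G*z_b .
\end{equation}
Here $w=\pm\frac1{2\pi i}\log(1-e^{\pm2\pi iz})$ on $\cC_\pm$, and $w=z-(M+\frac12)\operatorname{sgn}x$ on the half-lines.

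The function $z_0$ is the sum of $\sum_{n,\pm}\int_0^xr(x'\pm u_n)\,dx'$ and of a term independent of $N$. Moreover $z_0(+\infty)=M+\frac12+p/2g$. Consequently $Z_{0,N}(t)=M+\frac12-z_0(L-t)$ tends to $Z_0(t)$, uniformly for $\Re t$ bounded above. On the horizontal parts of $\cC_\pm$ we have $|e^{\pm2\pi iz_0}|\le C\exp(-c\,e^{L-|\Re x|})$.

Write $M+\frac12-z(L-t)=Z_{0,N}(t)+v(t)$. Then \eqref{NLIE} is the fixed point equation of the map
\begin{equation}\label{map}
 v\mapsto\int_{\Upsilon,\ \Re t'<L}\big[G(t-t')-\mathbf 1_{\Re t<L}\,G(2L-t-t')\big]\,W(Z_{0,N}+v)(t')\,dt' .
\end{equation}
On a small ball of $L^\infty(\Upsilon)$ around $Z-Z_0$, these holomorphic maps converge uniformly to the map in \eqref{edgeC}. Hence so do their derivatives on a smaller ball. By Proposition~\ref{prop-edge} and the implicit function theorem, there is a locally unique fixed point. It is holomorphic on $\cU_N$ and tends to $Z-Z_0$. This gives (b).

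\emph{The polynomial $Q$.} The function $Y=z_b-z$ is holomorphic in the strip, and so is
\[
 F(x)=(1-e^{2\pi iz(x)})\prod_{\gamma\in\mathcal A}\sinh(i\gamma+x/\nu).
\]
Since $Fe^{i\pi Y}$ is odd, the zeros $x_a$ of $F$ between $\cC_-$ and $\cC_+$ form a symmetric set containing $0$. Write $1-e^{2\pi iz}=-e^{2\pi iz}(1-e^{-2\pi iz})$ on $\cC_-$. The argument principle then gives, for holomorphic $f$,
\[
 \sum_af(x_a)=\int_{-L_*}^{L_*}f\,dz-\int_{\cC_+\cup\,\cC_-}f\,dw .
\]
At $L_*$, the values of $w$ on $\cC_+$ and $\cC_-$ add up to $z(L_*)-M-\frac12$. Taking $f=1$, we find that there are $2M+1$ zeros.

Next take $f=K(x-\cdot)$, add the half-lines, on which $dz=dw$, and integrate by parts. This shows that $\sum_aK(x-x_a)$ is the derivative of $K*z-\int_\cC K(x-x')w(x')\,dx'$. By \eqref{NLIE} convolved with $1+K$, the latter function is $Y$. Thus $z$ has the form \eqref{count}.

The vanishing of $F$ at the $x_a$ now says that $\mathsf t$ in \eqref{TQ} is entire. Also $Q(\xi_n\pm\eta/2)\ne0$, because $\delta<\pi/2$.

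For (a), it suffices to find one point of $\cU_N$ where the zeros are simple. Fix real parameters with $\xi=0$, $p>0$, $\gamma_i\ne0$ and $\gamma_1\ne\pm\gamma_2$. For large $N$, the zeros near $\pm L_*$ are simple by (b). Elsewhere $z'\ne0$, except in small discs around the points $\pm i\nu\gamma_i$. Each disc contains at most one zero, by Rouch\'e's theorem.

\emph{The ground state.} Move $\zeta$ to $\pi/2$, keeping $\gamma_i/g$ and $N-2M$ fixed. This preserves \eqref{hyp2} and the ratio $p/g$. The contour can be chosen continuously along this compact path, and the construction is uniform on it. For large $N$, it thus gives a continuous family of polynomials $Q$.

The associated energy is an eigenvalue of $H^D$ in the sector $M$, by continuity from generic parameters. As $\mathcal E_M$ is simple in its sector along the whole path, it is enough to identify the two at $\zeta=\pi/2$.

At this point $H^D$ describes free fermions, whose one-particle energies are $-4/\cosh x$ at the non-trivial zeros of $F$. The $x_a$ with $a\ge1$ account for all the levels between $-4/\cos\delta$ and $-4/\cosh L_*$. There is no lower level, since $|\fa|<1$ on $i[\delta,\pi/2]$ for large $N$. So the $M$ lowest levels are filled, and (c) follows from Lemma~\ref{lem-sector}.
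\end{proof}

Since the construction is continuous in $\zeta$, identities for generic parameters extend to the given value of $\zeta$.

\section{Thermodynamic behaviour of the determinants}\label{sec-det}

\subsection{Expansion of the rows}

For $n\ge1$, let $e_n(t)=e^{(2n-1)t}$, and let $\phi_n=e_n+(1-\cG)^{-1}\cG e_n$. It solves $\phi_n=e_n+\cG\phi_n$, and $\phi_n-e_n$ is bounded and holomorphic in the strip. For $\Re s>2n-1$, formula \eqref{quad} gives
\begin{equation}\label{Zn}
 \cZ_n(s):=\sum_k\frac{\phi_n(t_k)}{Z'(t_k)}e^{-st_k}=\frac{e^{(2n-1-s)t_*}}{s-2n+1}+\int_{t_*}^\infty(\phi_n-e_n)e^{-st}dt-\int_{\Upsilon_+\cup\Upsilon_-}\phi_ne^{-st}\dm .
\end{equation}
So $\cZ_n$ extends to $\Re s>0$ with a single pole, at $2n-1$, of residue $1$. The numbers
\[
 c_{l,n}=\big[\cos(\pi s/2)\,\cZ_n(s)\big]_{s=s_l}
\]
are therefore analytic in $(g,p)$. We also set $\chi_n(u)=\frac2\pi(-1)^{n-1}\sinh((2n-1)u)$.

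\begin{lemma}\label{lem-rows}
Fix $m$. For small $u$, and for $x\in\cC_\pm$ with $\Re x\ge0$,
\begin{align*}
 \Phi(x,u)&=\sum_{n=1}^m\Phi_n(x)\chi_n(u)+O(e^{-(2m+1)\Re x}),\qquad \Phi_n(x)=O(e^{-(2n-1)\Re x}),\\
 \cS_l(u)&=-e^{s_lL}\Big[\sum_{n=1}^m\big(c_{l,n}+o(1)\big)e^{-(2n-1)L}\chi_n(u)+O(e^{-(2m+1)L})\Big].
\end{align*}
The coefficients of the $\chi_n(u)$ do not depend on $u$.
\end{lemma}

\begin{proof}
The analogue of \eqref{quad} holds on $\cC$. Convolving \eqref{Phi} with $1-G$ thus turns it into the equivalent equation
\[
 \Phi=\Phi_0+\cG_N\Phi,\qquad \Phi_0(x,u)=r(x-u)-r(x+u).
\]
In the variable $t$, $\cG_N$ is the derivative of \eqref{map} at its fixed point. We have $\cG_N\to\cG$ in norm, so $1-\cG_N$ has a uniformly bounded inverse.

By Proposition~\ref{prop-lattice}(b), $\cG_Ne_n\to\cG e_n$ uniformly, and $\cG_N$ maps functions which are $O(|e_n|)$ to uniformly bounded ones. Moreover
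\[
 \Phi_0=\sum_{n\le m}e^{-(2n-1)x}\chi_n(u)+O(e^{-(2m+1)\Re x}).
\]
Hence, uniformly for $\Re x\ge0$ and $|\Im x|\le\delta$,
\begin{equation}\label{corr}
 \Phi-\Phi_0=\sum_{n=1}^me^{-(2n-1)L}\big[(\phi_n-e_n)(L-x)+o(1)\big]\chi_n(u)+O(e^{-(2m+1)L}).
\end{equation}
This proves the first expansion.

By the same summation formula, the sum in \eqref{S} equals $\int_0^{L_*}\sinh(s_lx)\Phi\,dx$ minus an integral over the right halves of $\cC_\pm$. The contribution of $\Phi_0$ to the first integral is given by the identity
\[
 \sinh su-2\cos\frac{\pi s}2\int_0^{L_*}\!\sinh(sx)\,\Phi_0\,dx=\cos\frac{\pi s}2\sum_{n\ge1}\chi_n(u)\Big[\frac{e^{(s-2n+1)L_*}}{2n-1-s}-\frac{e^{(-s-2n+1)L_*}}{2n-1+s}\Big].
\]
It holds for $|\Re s|<1$ because $\hat r(s)=1/(2\cos\frac{\pi s}2)$, and for all $s$ because both sides are entire. At $s=s_l$ it produces the first term of \eqref{Zn}. The other two terms follow from \eqref{corr} and dominated convergence.
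\end{proof}

\subsection{Evaluation of the limiting determinant}

We introduce the notation
\[
 R(a)=\frac{\Gamma(a)}{\Gamma(a+\frac12)},\qquad a_n=\frac{(2n-1)(\nu-1)}2,\qquad B=\frac1\pi\int_{-\infty}^0\sqrt{e^{2gy}-e^{2y}}\,dy=\frac{R(a_1)}{2\sqrt\pi}.
\]

\begin{proposition}\label{prop-det}
For all $j\ge1$,
\[
 \det_{l,n\le j}[c_{l,n}]=(-1)^{j(j+1)/2}\Big(\frac\pi2\Big)^jB^{\theta_j}\prod_{n=1}^j\frac{R(ng)}{R(a_n)}\,\frac{\Gamma(ng+p)}{\Gamma(1+p-ng)} .
\]
\end{proposition}

\begin{proof}
By analyticity we may assume $0<p<g<1/2j$. Fix $n\le j$ and consider
\begin{equation}\label{ODE}
 \psi''=\big(p^2+e^{2y}-Ee^{2gy}-\varepsilon E^ne^{2ngy}\big)\psi .
\end{equation}
Let $\psi\sim e^{py}$ be the solution decaying at $-\infty$. As $2ng<1$, there is also a solution $\Psi\sim e^{-y/2}\exp(-e^y)$ for $\Re y\to+\infty$, $|\Im y|<3\pi/2$. Both are entire in $(E,\varepsilon)$. Let $D(E)=\Psi\psi'-\Psi'\psi$ and $\omega=e^{2\pi ig}$.

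We argue as in \cite{DT,BLZ}. The function $\Psi(y+i\pi,\omega^{-1}E)+\Psi(y-i\pi,\omega E)$ solves \eqref{ODE}, and its growing parts cancel. It is therefore an entire multiple of $\Psi$. Taking its Wronskian with $\psi$, we find, for every $\varepsilon$,
\begin{equation}\label{BAE}
 e^{-i\pi p}D(\omega^{-1}E)+e^{i\pi p}D(\omega E)=0\qquad\text{whenever }D(E)=0 .
\end{equation}

At $\varepsilon=0$, the zeros $0<E_1<E_2<\dots$ of $D$ are the eigenvalues of a self-adjoint problem with weight $e^{2gy}$. Let $\psi_k$ be its normalised eigenfunctions, and $\alpha_k=\int e^{2ngy}\psi_k^2\,dy$. The diagonal Green function is $\psi\Psi/D=\sum_k\psi_k^2/(E_k-E)$. First order perturbation theory gives, at $\varepsilon=0$,
\begin{equation}\label{trace}
 \partial_E\log D=-\sum_k\frac1{E_k-E},\qquad P(E):=\partial_\varepsilon\log D=-E^n\sum_k\frac{\alpha_k}{E_k-E}.
\end{equation}

\emph{The unperturbed spectrum.} In a variable proportional to $e^{gy}$, \eqref{ODE} at $\varepsilon=0$ is the radial anharmonic oscillator of degree $2/g-2$ and angular momentum $p/g-\frac12$. Its eigenvalues obey the Bohr--Sommerfeld asymptotics (see \cite{DT} and \cite[Lecture IV]{DM})
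\begin{equation}\label{BS}
 BE_k^{\nu/2}=k-\tfrac12+p/2g+o(1).
\end{equation}
Set $e^t=BE^{\nu/2}$. Let $t_k$ correspond to $E_k$, and let $\sn$ be the counting function of the $t_k$. By \eqref{trace},
\[
 Z(t):=-p+\frac1{2\pi i}\log\frac{D(\omega^{-1}E)}{D(\omega E)}=-p+|K|*\sn=Z_0+|K|*(\sn-Z_0).
\]
By \eqref{BS}, $\sn-Z_0$ is bounded and its translates tend weakly to $0$ at $+\infty$. So $Z-Z_0$ is bounded and $Z(t_k)-k+\frac12\to0$. By \eqref{BAE}, and since $Z$ increases from $-p>-\frac12$, this is a non-decreasing sequence of non-negative integers. It therefore vanishes, and $Z$ is the edge solution.

\emph{The perturbation.} Put $\phi(t)=\frac1{2\pi i}[P(\omega^{-1}E)-P(\omega E)]$. Differentiating \eqref{BAE} in $\varepsilon$ gives $\phi(t_k)/Z'(t_k)=-\partial_\varepsilon t_k=\frac\nu2\alpha_kE_k^{n-1}$. Hence
\[
 \cZ(s):=\sum_k\frac{\phi(t_k)}{Z'(t_k)}e^{-st_k}=\frac\nu2B^{-s}\sum_k\alpha_kE_k^{n-1-\nu s/2}.
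\]
At $E=0$ the Green function is the product of Bessel functions $\mathrm I_p(e^y)\mathrm K_p(e^y)$. Its Mellin transform gives
\begin{equation}\label{diag}
 \cZ(s_n)=\frac\nu2B^{-s_n}\,\frac{\Gamma(ng+p)\,\Gamma(ng)\,\Gamma(\frac12-ng)}{4\sqrt\pi\,\Gamma(1+p-ng)} .
\end{equation}

At $E=-T<0$, the potential $U=p^2+e^{2y}+Te^{2gy}$ satisfies $U\ge p^2$ and $|U'|\le2U$. The reciprocal of the diagonal Green function at $y$ is the minimum of $\int(f'^2+Uf^2)$ under the condition $f(y)=1$. This Green function is thus $O(U^{-1/2})$, and equivalent to $\frac12U^{-1/2}$ where $U$ is large. By dominated convergence, as $T\to\infty$,
\begin{equation}\label{largeT}
 \sum_k\frac{\alpha_k}{E_k+T}\sim T^{a_n-\frac12}\int_{\mathbb R}\frac{e^{2ngy}\,dy}{2\sqrt{e^{2y}+e^{2gy}}}=\frac{\nu\,\Gamma(a_n)\Gamma(\frac12-a_n)}{4\sqrt\pi}\,T^{a_n-\frac12}.
\end{equation}
We now use $\int_0^\infty T^{-\sigma}(E_k+T)^{-1}dT=\pi E_k^{-\sigma}/\sin\pi\sigma$. It shows that $\cZ$ converges for $\Re s>2n-1$, and that
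\begin{equation}\label{res}
 \lim_{s\downarrow2n-1}(s-2n+1)\,\cZ(s)=B^{1-2n}\,\frac{\nu\,R(a_n)}{4\sqrt\pi}.
\end{equation}

\emph{Triangularity.} By \eqref{trace} and \eqref{largeT}, $\phi$ is $O(e^{s_n\Re t})$ at $-\infty$ and $O(e^{(2n-1)\Re t})$ at $+\infty$. For $2n-1<\Re s<s_n$, termwise integration gives $\hat\phi=-\hat K\cZ$. On the other hand, \eqref{quad} gives $\cZ=\hat\phi-\mathcal M$, where $\mathcal M(s)=\int_\Upsilon\phi\,e^{-st}\dm$ is holomorphic for $\Re s<s_n$. Therefore
\[
 \cZ=-(1-\hat G)\,\mathcal M,\qquad \hat\phi=\hat G\,\mathcal M .
\]
By \eqref{G}, the first relation implies $\cZ(s_l)=0$ for $l<n$.

We invert the second relation and move the integration line to $\Re s=0$. This is allowed because $\hat G\mathcal M=O(e^{(\delta-2\delta_0)|\Im s|})$. As $ng<1$, the only poles crossed are $1,3,\dots,2n-1$. We obtain $\phi=\sum_{i\le n}\beta_ie_i+\cG\phi$ for some constants $\beta_i$. By Proposition~\ref{prop-edge}, $\phi=\sum_{i\le n}\beta_i\phi_i$. Hence $\cZ=\sum_{i\le n}\beta_i\cZ_i$, and $\beta_n$ is the limit \eqref{res}.

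Doing this for each $n\le j$, we see that column operations make $[\cZ_n(s_l)]$ triangular. The $n$-th diagonal entry is the ratio of \eqref{diag} to \eqref{res}. To conclude, use $2n-1-s_n=2ng-1$ and $\cos(\pi s_n/2)\,\Gamma(\frac12-ng)=(-1)^n\pi/\Gamma(\frac12+ng)$.
\end{proof}

\section{The charged elementary blocks in the thermodynamic limit}\label{sec-blocks}

We can now state our main result.

\begin{theorem}\label{th-main}
Let $-1<\Delta<1$ and $\tau\in\mathbb C$. Let $b_1,b_2$ be real, and subject to \eqref{hyp} if $\Delta<0$. Let $N\to\infty$ with a fixed parity for which the ground state is simple, that is $|p|<g$. Then the following holds for every $j\ge1$, with $\theta_j=j(j+1)g-j$.
\begin{enumerate}
\item[(i)] $|\moy{\sigma_1^-\cdots\sigma_j^-}|\sim|e^{j\tau}|\,A_j\,N^{-\theta_j}$, where
\[
 A_j=\frac{\nu^{j^2}}{(4\pi)^j}\Big(\frac{\sqrt\pi}4R(a_1)\Big)^{\theta_j}\prod_{n=1}^j\frac{R(ng)}{R(a_n)}\,\Gamma(ng+p)\,\Gamma(ng-p)>0 .
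\]
\item[(ii)] If $2(j+1)g>1$, then $\moy O=O(N^{-\theta_j})$ for every fixed operator $O$ of charge at least $j$ on the first $m$ sites, for any $m$. In particular, this bound holds for all elementary blocks with $\tilde m=j$.
\end{enumerate}
\end{theorem}

\begin{proof}
We apply Theorem~\ref{th-NT} to the family $Q$ of Proposition~\ref{prop-lattice}.

\emph{Reduction to a torus.} In \eqref{sum}, the summed variables may run independently over all the $x_a/\nu$. Indeed, $\det\Omega$ vanishes if one of them is zero, or if two of them are equal or opposite.

Apart from the factors $1/z'$, the summand is holomorphic for $|\Im\mu_q|\le\delta/\nu$, since $2\delta/\nu<\min(\zeta,\pi-\zeta)$. The only denominator which could vanish there is $\sinh(\mu_{q'}-\xi_k+3\eta/2)$, coming from a frozen variable $\mu_q$ with $q<q'$. It is cancelled by a factor of $f_{q'}$, because $k\ge i_q>i_{q'}$.

Each sum with weight $1/z'$ is therefore an integral over $\cC_--\cC_+$ against $dx/(\fa-1)$. This density is uniformly bounded. The resulting formula continues the block meromorphically to $\cU_N$, with poles at most where $\Pi_jV=0$. For small $\epsilon_0$, these are hyperplanes through the centre.

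Near the centre the block is holomorphic, because the ground state is a simple eigenvalue. It is thus holomorphic on all of $\cU_N$. By Cauchy's formula, it is enough to estimate it on the torus where $\varsigma_1$ is at distance $\epsilon_1$ from its central value and $|\xi_k|=k\epsilon_1$ for $k\le m$. Here $\epsilon_1$ is small and fixed, and the other parameters keep their central values. On this torus, $\Pi_j$ and $V$ are bounded away from zero.

\emph{Proof of (i).} Lemma~\ref{lem-rows} with $m=j$ gives, on the torus,
\[
 \det[\cS_l(u_k)]=(-1)^je^{-\theta_jL}\big(\det[c_{l,n}]\,\det[\chi_n(u_k)]+o(1)\big).
\]
We insert this in \eqref{top} and use Proposition~\ref{prop-det}, together with
\[
 \frac1{\sin\pi(ng-p)\,\Gamma(1+p-ng)}=\frac{\Gamma(ng-p)}\pi,\qquad \lim_{\xi\to0}\frac{\det[\chi_n(u_k)]}{\det[\sinh2l\xi_k]}=\pm\frac{\nu^{j^2}}{\pi^j}.
\]
The leading term is holomorphic inside the torus, so the asymptotics holds at the centre. Since $e^L=2N/\pi$, this gives (i).

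\emph{Proof of (ii).} Consider a term \eqref{sum} of a block with $\tilde m=j$. Let $y_{j+1}\ge\dots\ge y_d$ be the values of $|\Re x|$ for its integration variables, and put $y_1=\dots=y_j=L_*$.

Expand the rows of the determinant by Lemma~\ref{lem-rows}. A term vanishes if the same function $\chi_n$ occurs in two rows. By the rearrangement inequality, the determinant without the factors $1/z'$ is at most
\[
 C\prod_{l\le j}e^{s_ly_l}\prod_{i\le d}e^{-(2i-1)y_i}.
\]

Each $f_q$ grows like $e^{2m|\Re\mu_q|}$. The denominator associated with a pair $q<q'$ grows like $e^{2\max(|\Re\mu_q|,|\Re\mu_{q'}|)}$. There are $m-i$ variables, frozen or not, ranked below the one corresponding to $y_i$. This variable thus contributes $O(e^{2iy_i/\nu})=O(e^{s_iy_i})$. As $s_i-2i+1=1-2ig$, the integrand is at most
\begin{equation}\label{dom}
 C\prod_{i=1}^de^{(1-2ig)y_i}\le C'N^{-\theta_j}\prod_{i=j+1}^de^{-(2ig-1)y_i}.
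\end{equation}
The last product is integrable when $2(j+1)g>1$, so the block is $O(N^{-\theta_j})$.

Under the same condition, the argument applies to every $j'\ge j$, and $\theta_{j'}\ge\theta_j$. The operators $\mathbf E^{\epsilon',\epsilon}$ with $\tilde m\ge j$ span those of charge at least $j$, which proves (ii).
\end{proof}

Since $\theta_j>0$ is equivalent to $g>1/(j+1)$, we obtain the following answer to the conjecture of \cite{NT}.

\begin{corollary}
Under the hypotheses of Theorem~\ref{th-main}, the elementary blocks with $\tilde m=j\ge1$ all tend to zero if and only if $\Delta>-\cos\frac\pi{j+1}$. In particular, all blocks with $\tilde m\ne0$ tend to zero if and only if $\Delta>0$. In that case they are $O(N^{-1+2\zeta/\pi})$, and this rate is optimal.
\end{corollary}

\begin{rem}
The choice $b_1=b_2=0$ with $N$ even satisfies the hypotheses for every $\Delta$, with $p=0$. It corresponds to a transverse field at site $N$, and gives a counterexample for each $\Delta\le0$. At $\Delta=0$ the failure is visible in finite volume: $\cS_1(u)=\sinh u$, so that $\moy{\sigma_1^-}=\pm e^\tau/(2\cos\pi p)$. For $\Delta<0$ this mean value diverges, which is possible because $H$ is not Hermitian.
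\end{rem}

\begin{rem}
For $\Delta>0$, the bound \eqref{dom} also applies with $j=0$. At fixed $x$ we have $\Phi\to\Phi_0$, and $\fa^{\pm1}\to0$ on $\cC_\pm$. Dominated convergence then justifies the replacement of sums by integrals made in \cite{NT} for the blocks with $\tilde m=0$.
\end{rem}

\section{Conclusion}

In the critical regime, the charged blocks are governed by the largest Bethe roots. They all vanish in the thermodynamic limit exactly when $\Delta>0$. As $\Delta$ decreases to $-1$, the charges $j=1,2,\dots$ cease to vanish one after the other, at the points $\Delta=-\cos\frac\pi{j+1}$.

Two cases are not covered. The first is $\Delta<0$ with fields violating \eqref{hyp}, where strings of boundary roots may appear. We expect Theorem~\ref{th-main} to hold there unchanged, but we have not proved it. The second is that of complex $b_1,b_2$. The spectrum is then not real in general, and our identification of the ground state does not apply.

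\begin{thebibliography}{99}
\bibitem{Skl} E. K. Sklyanin, \emph{Boundary conditions for integrable quantum systems}, J. Phys. A 21 (1988) 2375.
\bibitem{JKKKM} M. Jimbo, R. Kedem, T. Kojima, H. Konno and T. Miwa, \emph{XXZ chain with a boundary}, Nucl. Phys. B 441 (1995) 437.
\bibitem{KKMNST} N. Kitanine, K. K. Kozlowski, J. M. Maillet, G. Niccoli, N. A. Slavnov and V. Terras, \emph{Correlation functions of the open XXZ chain I}, arXiv:0707.1995.
\bibitem{NT22} G. Niccoli and V. Terras, \emph{Correlation functions for open XXZ spin 1/2 quantum chains with unparallel boundary magnetic fields}, arXiv:2202.12870; see also arXiv:2208.10097.
\bibitem{BBR} T. Bargheer, T. Batmunkh and P. Ryan, \emph{Boundary one-point functions in the open XXZ spin chain with generic integrable boundaries}, arXiv:2610.27062.
\bibitem{NT} G. Niccoli and V. Terras, \emph{On the gauge invariant boundary condition in open XXZ chains: SoV bases, elementary blocks and overlaps}, arXiv:2608.22365.
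\bibitem{Koz} K. K. Kozlowski, \emph{On condensation properties of Bethe roots associated with the XXZ chain}, Commun. Math. Phys. 357 (2018) 1009.
\bibitem{IP} Y. Ikhlef and A. Ponsaing, \emph{Finite-size left-passage probability in percolation}, arXiv:1202.5476.
\bibitem{Zhou} W. Zhou, \emph{An exact strip observable and the half-plane one-arm probability for critical bond percolation on the square lattice}, arXiv:2609.18421.
\bibitem{DS} B. Duplantier and H. Saleur, \emph{Exact surface and wedge exponents for polymers in two dimensions}, Phys. Rev. Lett. 57 (1986) 3179.
\bibitem{PS} V. Pasquier and H. Saleur, \emph{Common structures between finite systems and conformal field theories through quantum groups}, Nucl. Phys. B 330 (1990) 523.
\bibitem{JMS} M. Jimbo, T. Miwa and F. Smirnov, \emph{Hidden Grassmann structure in the XXZ model V: sine-Gordon model}, Lett. Math. Phys. 96 (2011) 325.
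\bibitem{KBP} A. Kl\"umper, M. T. Batchelor and P. A. Pearce, \emph{Central charges of the 6- and 19-vertex models with twisted boundary conditions}, J. Phys. A 24 (1991) 3111.
\bibitem{DdV} C. Destri and H. J. de Vega, \emph{New thermodynamic Bethe ansatz equations without strings}, Phys. Rev. Lett. 69 (1992) 2313.
\bibitem{YY} C. N. Yang and C. P. Yang, \emph{One-dimensional chain of anisotropic spin-spin interactions I}, Phys. Rev. 150 (1966) 321.
\bibitem{Avila} A. Avila, \emph{Convergence of an exact quantization scheme}, Commun. Math. Phys. 249 (2004) 305.
\bibitem{DT} P. Dorey and R. Tateo, \emph{On the relation between Stokes multipliers and the T-Q systems of conformal field theory}, Nucl. Phys. B 563 (1999) 573.
\bibitem{BLZ} V. V. Bazhanov, S. L. Lukyanov and A. B. Zamolodchikov, \emph{Spectral determinants for Schr\"odinger equation and Q-operators of conformal field theory}, J. Stat. Phys. 102 (2001) 567.
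\bibitem{NRG} A. Nichols, V. Rittenberg and J. de Gier, \emph{One-boundary Temperley--Lieb algebras in the XXZ and loop models}, J. Stat. Mech. (2005) P03003.
\bibitem{Krein} M. G. Krein, \emph{Integral equations on a half-line with kernel depending upon the difference of the arguments}, Amer. Math. Soc. Transl. (2) 22 (1962) 163.
\bibitem{DM} G. Degano and D. Masoero, \emph{A primer of the complex WKB method, with application to the ODE/IM correspondence}, arXiv:2501.05957.
\end{thebibliography}

\end{document}
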